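\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{natbib}

\def\M{\mathcal{M}}
\def\T{\mathcal{T}}

\begin{document}

\title{On positive and signed hidden units in restricted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A restricted Boltzmann machine is a distribution of $n$ binary variables obtained by summing out binary hidden variables, each of which follows a logistic regression on the visible ones. We determine, up to polynomial factors and with no bound on the weights, which distributions can be represented with a given number of hidden variables. Each hidden variable adds a convex term to the log probability. We show that on binary data this is no real restriction: a threshold or rectified linear unit of either sign, with arbitrary real coefficients, can be replaced by $O(n^3\log n)$ hidden variables. Machines of polynomial size therefore approximate exactly the same distributions as models whose log probability is a linear combination of polynomially many threshold functions. Their decision rules and their supports are characterized in the same way. We also prove an exponential lower bound on the number of hidden variables that holds for all weights, for a distribution computable in exponential time with an NP oracle. We do not obtain an example computable in polynomial time, and we show that one of the same form would solve an open problem on threshold circuits.
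\end{abstract}

\section{Introduction}

This paper concerns the marginal distributions that arise when conditionally independent binary variables are summed out of a log-linear model with pairwise interactions. Such models are known as restricted Boltzmann machines~\citep{Smolensky1986}. With exponentially many hidden variables they approximate every distribution~\citep{LeRouxBengio2008}; see~\cite{Montufar2018} for a review. The question of practical interest, posed by~\cite{Martens2013}, is which distributions need only polynomially many. One may want to know whether a given model, such as a recursive system of logistic regressions, can be rewritten as a small machine. One may also want to prove that some distribution cannot be. In both directions, the existing answers depend on the size of the coefficients.

The obstacle is a matter of signs. The log probability of a machine is a network with one hidden layer in which every unit is convex and has output weight $+1$. Terms can be added but, apparently, not subtracted. We begin with a single unit and derive an exact identity on $\{0,1\}^n$: a rectified linear unit, together with polynomially many others, sums to a constant. The number of additional units is governed by the number of binary digits of the coefficients. It can therefore be bounded in terms of $n$ alone.

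We then pass to any number of units. This gives a two-sided comparison between machines and linear combinations of threshold functions, which answers the question above up to polynomial factors. It holds for relative error, total variation and Kullback--Leibler divergence, and extends to decision rules and to supports. The same comparison leads to an exponential lower bound with no condition on the weights.

The closest work is that of~\cite{Martens2013}. They related machines to networks of rectified and threshold units, and showed that $O(n^2)$ hidden variables suffice for distributions that depend only on the number of ones. By repeating variables, this extends to functions of a linear form with integer coefficients, at a cost polynomial in the sum of their absolute values. For a general threshold function that sum is exponential in $n$. \cite{Reinhart2026} have recently treated machines with small weights in terms of sums of ridge functions. To our knowledge, no simulation of signed units with cost independent of the coefficients was available. \cite{Martens2013} also proved an exponential lower bound for the inner product modulo two, assuming a bound on the weights, and asked for an exponential lower bound for a specific distribution without that assumption.

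Several of our tools come from circuit complexity. Switching a linear term on and off by a large multiplier is a standard device, and processing the weights one binary digit at a time is in the spirit of~\cite{HansenPodolskii2010}. The lower bound adapts the algorithmic method of~\cite{Williams2018} and~\cite{ChenWilliams2019}, who obtained superpolynomial bounds for exact and approximate linear combinations of threshold functions. The main new ingredient is the cancellation identity~\eqref{eq:cancel}.

\section{Theory}

Let $X\in\{0,1\}^n$, $n\ge2$, be visible and $W\in\{0,1\}^m$ be hidden, with joint probability proportional to $\exp\{\alpha^{T}x+\sum_j w_j\ell_j(x)\}$. Here $\ell_1,\dots,\ell_m$ are affine functions with arbitrary real coefficients. Given $X=x$, the $W_j$ are independent with log odds $\ell_j(x)$. Summing them out gives
\begin{equation}\label{eq:rbm}
\log P(X=x)=\mathrm{const}+\alpha^{T}x+\sum_{j=1}^m\varphi\{\ell_j(x)\},\qquad \varphi(t)=\log(1+e^t).
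\end{equation}
We write $\M_m$ for the set of these distributions and $\overline{\M}_m$ for its closure. The function $\varphi$ is close to the hinge $t_+=\max(t,0)$, since
\begin{equation}\label{eq:soft}
0\le\varphi(t)-t_+\le e^{-|t|}.
\end{equation}

By a \emph{threshold indicator} we mean a function $I\{L(x)\ge0\}$ with $L$ affine. By a \emph{signed unit} we mean a function
\begin{equation}\label{eq:unit}
A(x)\,I\{L(x)\ge0\},
\end{equation}
where $A$ and $L$ are arbitrary real affine functions. Real multiples of threshold indicators and of hinges are signed units. Our aim in this section is to produce~\eqref{eq:unit} by hidden variables, that is, by positive terms only.

The starting point is that, for a binary $z$, the numbers $z$ and $1-z$ are $0$ and $1$ in some order. Hence, for any function $g$ and any $U$,
\begin{equation}\label{eq:flip}
g(U+z)+g(U+1-z)=g(U)+g(U+1).
\end{equation}
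If $g$ is a sum of hinges, so is every term of~\eqref{eq:flip}, and $z$ has disappeared from the right-hand side. Thus a variable can be removed from a linear form by adding positive terms. Each removal creates one more kink. On the other hand, once all coefficients of the form are even they can be halved, and this merges the kinks in pairs. Alternating the two operations keeps the number of kinks small.

The outcome is as follows; the proof is in Appendix~1. Let $K$ be an affine function with integer coefficients, and write the absolute values of its $n$ slopes in base two. Let $D$ be the total number of ones among these digits, and $k\le n$ the largest number of ones in any one position. Then there are a constant $c_K$ and affine functions $\ell_1,\dots,\ell_N$, with $N\le(2k+1)D$, such that
\begin{equation}\label{eq:cancel}
\{K(x)-\tfrac12\}_+ +\sum_{j=1}^N\{\ell_j(x)\}_+=c_K,\qquad |\ell_j(x)|\ge\tfrac12,
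\end{equation}
for all $x\in\{0,1\}^n$ and all $j$. In words, the negative of a hinge is, up to a constant, a short sum of hinges.

Identity~\eqref{eq:cancel} extends to~\eqref{eq:unit}. For every real affine $L$ there is an integer affine $K$, with coefficients at most $(n+1)!$ in absolute value, such that $L(x)\ge0$ exactly when $K(x)\ge1$. This is classical~\citep{Muroga1961} and is recalled in Appendix~2. Let $a=\max_x|A(x)|$ and $\lambda>2a$. Then $\lambda(K-\frac12)+A$ has the sign of $K-\frac12$, so its positive part is $\lambda(K-\frac12)_+ +A\,I(L\ge0)$. Combining this with~\eqref{eq:cancel}, we obtain
\begin{equation}\label{eq:gate}
A\,I(L\ge0)=\{\lambda(K-\tfrac12)+A\}_+ +\sum_{j=1}^N(\lambda\ell_j)_+-\lambda c_K .
\end{equation}
If $B$ is the number of binary digits of $(n+1)!$, then $D\le nB$. The number of hinges in~\eqref{eq:gate} is therefore at most
\begin{equation}\label{eq:nu}
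\nu=n(2n+1)B+1=O(n^3\log n),
\end{equation}
whatever $A$ and $L$ are. Moreover, each hinge has an argument of absolute value at least $\lambda/2-a$. By~\eqref{eq:soft}, the error made in replacing it by $\varphi$ vanishes as $\lambda\to\infty$, while the left-hand side of~\eqref{eq:gate} does not depend on $\lambda$. So the distribution proportional to $\exp\{A\,I(L\ge0)\}$ belongs to $\overline{\M}_\nu$.

Some special cases show how the cost behaves. If $K$ is the difference of two integers, each written with $n/2$ binary variables, then $k=2$ and $D=n$. The comparison of the two integers then needs only $5n+1$ hidden variables, although its coefficients are exponentially large. Next, any function of $S=x_1+\dots+x_n$ is a constant plus a combination of the indicators $I(S\ge j+1)$, $0\le j<n$. The argument of Appendix~1 cancels the $n$ hinges $(S-j-\frac12)_+$ together, with $n(2n+1)$ further hinges. This recovers the order $n^2$ found by~\cite{Martens2013} for symmetric distributions. Finally, it is essential that the variables are binary. If $x$ takes the values $0,1,2$, then~\eqref{eq:rbm} is convex in $x$, and no number of hidden variables makes the middle value the unique mode.

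\section{Multiple units}

Let $\T_s$ be the set of distributions whose log probability is a constant plus a sum of at most $s$ signed units. For large $C$ we have $x_iI(L\ge0)=I\{L-C(1-x_i)\ge0\}$, so each signed unit is a linear combination of $n+1$ threshold indicators. Up to this factor, $\T_s$ is the model whose log probability is a linear combination of $s$ threshold indicators, with no restriction on any coefficient. For positive distributions, let
\[
d(p,q)=\max_x\left|\log\frac{p(x)}{q(x)}\right|.
\]
If two unnormalized log probabilities differ by a function with values in an interval of length $\varepsilon$, then $d(p,q)\le\varepsilon$.

Our main result is that, for all $s,m\ge1$ and $0<\varepsilon\le1/2$,
\begin{equation}\label{eq:main1}
\T_s\subseteq\overline{\M}_{s\nu},
\end{equation}
and that, conversely, every $q\in\M_m$ satisfies $d(p,q)\le\varepsilon$ for some
\begin{equation}\label{eq:main2}
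p\in\T_{s},\qquad s=O\{m^{3/2}\varepsilon^{-1/2}\log(m/\varepsilon)\}.
\end{equation}
To prove~\eqref{eq:main1}, add~\eqref{eq:gate} over the $s$ units, with a common $\lambda$ and with $a$ the largest of their bounds, and replace each hinge by $\varphi$. By~\eqref{eq:soft}, the resulting member of $\M_{s\nu}$ is within distance $s\nu\exp(a-\lambda/2)$ of the target. Statement~\eqref{eq:main2} is the easy direction. It follows by piecewise linear interpolation of $\varphi$; see Appendix~2.

Say that a sequence of distributions $p_n$ is efficiently represented by one of the two families if, for every $\varepsilon$, it is approximated within $\varepsilon$ by members whose size is polynomial in $n$ and $1/\varepsilon$. By~\eqref{eq:main1} and~\eqref{eq:main2}, \emph{a sequence is efficiently represented by restricted Boltzmann machines if and only if it is efficiently represented by linear combinations of threshold indicators on the log scale.} Moving the approximant by $\varepsilon$ in $d$ changes its total variation distance from $p_n$, and the divergence $\mathrm{KL}(p_n\,\|\,\cdot)$, by at most $\varepsilon$. The equivalence therefore holds for each of the three measures of error.

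As a first application, consider a recursive system of logistic regressions, or fully visible belief network~\citep{Neal1992}. Here $X_i$ has log odds $L_i$, an affine function of $x_1,\dots,x_{i-1}$, and
\[
\log P(X=x)=\sum_{i=1}^n x_iL_i(x)-\sum_{i=1}^n\varphi\{L_i(x)\}.
\]
The terms of the first sum are signed units, and those of the second have the sign that~\eqref{eq:rbm} excludes. Interpolating $\varphi$ and applying~\eqref{eq:main1}, we find a machine within distance $\varepsilon$ that has
\[
O\{n^{9/2}\varepsilon^{-1/2}\log n\,\log(n/\varepsilon)\}
\]
hidden variables, uniformly in the regression coefficients. In the same way, the normalized ratio of two members of $\M_m$ is within $\varepsilon$ of a machine of size polynomial in $m$, $n$ and $1/\varepsilon$. Allowing division by experts, as well as multiplication, thus gives at most a polynomial saving.

Decision rules can be treated similarly. Say that a machine computes a Boolean function $f$ with margin $\mu\in(0,1]$ if, for some $\tau$, the right-hand side of~\eqref{eq:rbm} is at least $\tau+\mu$ where $f=1$ and at most $\tau-\mu$ where $f=0$. A depth-two threshold circuit with $s$ bottom gates compares a real linear combination of $s$ threshold indicators with a constant. After a shift of the constant and a rescaling, this comparison has margin $2$. By~\eqref{eq:main1}, it is then computed with margin $1$ by a machine with $s\nu$ hidden variables. Conversely, \eqref{eq:main2} with $\varepsilon=\mu/2$ turns a machine of margin $\mu$ into a depth-two threshold circuit of size polynomial in $m$, $n$ and $1/\mu$. Hence \emph{machines of polynomial size and margin $1$ compute exactly the functions that have depth-two threshold circuits of polynomial size.}

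This could not have been obtained by first reducing the weights of the bottom gates, since~\cite{ChattopadhyayMande2018} show that such a reduction can cost an exponential increase in size. It also shows that removing the weight bound from the inner product theorem of~\cite{Martens2013} is equivalent to proving an exponential lower bound for that function against unrestricted depth-two threshold circuits.

Distributions with zeros lie on the boundary of the model, and their supports have a corresponding description. \emph{If a member of $\overline{\M}_m$ has support $E$, then $E$ is the zero set of a linear combination of $(m+1)(n+1)$ threshold indicators. Conversely, if a nonempty $E$ is the zero set of a linear combination of $s$ threshold indicators, then the uniform distribution on $E$ belongs to $\overline{\M}_m$ with $m=s^2n^{O(1)}$.} Both statements are proved in Appendix~2.

We turn to lower bounds. In Appendix~3 we show that there are constants $\gamma,c>0$ and Boolean functions $f_n$ on $\{0,1\}^n$, computable in time $2^{O(n)}$ with an NP oracle, that have the following property. For any sequence $\beta_n\ge1$, let $p_n(x)$ be proportional to $\exp\{\beta_nf_n(x)\}$. Then, for infinitely many $n$,
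\begin{equation}\label{eq:lower}
q\in\M_m\ \text{ and }\ d(p_n,q)\le\beta_nn^{-c}\quad\Longrightarrow\quad m>2^{\gamma n}.
\end{equation}
No condition is placed on the weights of $q$. With $\beta_n=n^c$, exponentially many hidden variables are needed merely to match all probabilities within a factor $e$.

This answers the request of~\cite{Martens2013} for a specific distribution, subject to two limitations. The error is relative error, not total variation, and $f_n$ is not known to be computable in polynomial time. Inclusion~\eqref{eq:main1} explains the second limitation. If $f$ is a linear combination of $s$ threshold indicators, then the distribution proportional to $\exp(\beta f)$ lies in $\overline{\M}_{s\nu}$. Even a superpolynomial version of~\eqref{eq:lower} for a polynomial-time $f$ would thus give an explicit function that is not a short linear combination of threshold indicators. That problem goes back to~\cite{Roychowdhury1994} and, to our knowledge, remains open; see~\cite{Williams2018}.

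\appendix

\section*{Appendix 1}

We prove~\eqref{eq:cancel}. Call a function $g$ on the integers a \emph{hinge sum of width $h$} if
\[
g(t)=\sum_{j\in J}(c_jt-d_j)_+ ,
\]
where $J$ is a set of $h$ consecutive integers, each $c_j$ is a positive integer, each $2d_j$ is an integer, and $j<d_j/c_j<j+1$. We call $j$ the index of the term. For integer $t$, the number $c_jt-d_j$ is a nonzero multiple of $1/2$, and it is positive exactly when $t\ge j+1$. Two terms with the same index are therefore positive at the same integers, and
\[
(ct-d)_+ +(c't-d')_+=\{(c+c')t-(d+d')\}_+ .
\]
The ratio $(d+d')/(c+c')$ lies between $d/c$ and $d'/c'$, so the right-hand side is again a term with that index.

This merging gives two rules for a hinge sum $g$ of width $h$.
\begin{itemize}
\item[(a)] The function $g(t)+g(t+1)$ is a hinge sum of width $h+1$. Indeed, replacing $t$ by $t+1$ changes $d_j$ to $d_j-c_j$ and lowers each index by one.
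\item[(b)] The function $g(2t)$ is a hinge sum of width at most $\lfloor h/2\rfloor+1$. Indeed, $c_j$ becomes $2c_j$, and the new ratio lies strictly between $j/2$ and $(j+1)/2$. The new index is thus $\lfloor j/2\rfloor$, which takes at most $\lfloor h/2\rfloor+1$ consecutive values.
\end{itemize}

Put $z_i=x_i$ if the $i$th slope of $K$ is nonnegative, and $z_i=1-x_i$ otherwise. Then $K=b+\sum_iu_iz_i$, where $b$ is an integer and the $u_i$ are the absolute values of the slopes. For $r\ge0$ let
\[
S_r=\sum_{i=1}^n\lfloor u_i/2^r\rfloor z_i ,\qquad\text{so that}\qquad S_r=2S_{r+1}+\sum_{i\in I_r}z_i .
\]
Here $I_r$ is the set of $i$ for which the $r$th binary digit of $u_i$ is one. Thus $|I_r|\le k$, $\sum_r|I_r|=D$, and $S_r=0$ for large $r$.

Let $g_0$ be any hinge sum of width at most $k+2$. We show by induction that, for every $r$,
\begin{equation}\label{eq:ind}
g_0(S_0)+P_r=g_r(S_r)\qquad\text{on }\{0,1\}^n .
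\end{equation}
Here $g_r$ is a hinge sum of width at most $k+2$, and $P_r$ is a sum of at most $(2k+1)\sum_{r'<r}|I_{r'}|$ hinges whose arguments are affine in $x$ and at least $1/2$ in absolute value. For $r=0$ take $P_0=0$.

Assume~\eqref{eq:ind} for $r$, and treat the elements of $I_r$ one at a time. When $i$ is treated, the right-hand side has the form $g(U+z_i)$, where $g$ is a hinge sum and $U$ is an affine function with integer coefficients. Add $g(U+1-z_i)$ to both sides. By~\eqref{eq:flip}, the right-hand side becomes $g(U)+g(U+1)$. By~(a), this is a hinge sum in $U$ whose width is larger by one.

At most $k-1$ such steps precede any given one, so the function $g$ used at that step has width at most $2k+1$. The step therefore adds at most $2k+1$ hinges to the left-hand side. Their arguments are at least $1/2$ in absolute value, because $U+1-z_i$ is an integer. When all of $I_r$ has been treated, the right-hand side is $g(2S_{r+1})$ with $g$ of width at most $2k+2$. By~(b), it equals $g_{r+1}(S_{r+1})$ with $g_{r+1}$ of width at most $k+2$. This completes the induction.

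For large $r$, the right-hand side of~\eqref{eq:ind} is the constant $g_r(0)$, and $P_r$ has at most $(2k+1)D$ terms. Taking $g_0(t)=(t+b-\frac12)_+$, which has width one, gives~\eqref{eq:cancel}. Taking $u_i=1$ for all $i$ and $g_0(t)=\sum_{j=0}^{n-1}(t-j-\frac12)_+$ gives the count stated in Section~2 for symmetric distributions.

\section*{Appendix 2}

We first construct the integer function $K$. Impose $K(x)\ge1$ at the points of the cube where $L(x)\ge0$, and $K(x)\le0$ at the others. These inequalities define a polyhedron in the $n+1$ coefficients of $K$. It is nonempty, since it contains $1+CL$ for large $C$. It has a vertex, since the vectors $(1,x)$ span $\mathbb{R}^{n+1}$. A vertex solves a nonsingular system of $n+1$ equations whose matrix and right-hand side have entries $0$ and $1$. Multiplying it by the absolute value of the determinant preserves the inequalities. By Cramer's rule, the resulting coefficients are integers of absolute value at most $(n+1)!$.

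To prove~\eqref{eq:main2}, let $\delta=\varepsilon/m$, $h=\delta^{1/2}$ and $R=\lceil h^{-1}\log(1/\delta)\rceil$. Let $\psi$ interpolate $\varphi$ linearly at the points $rh$, $|r|\le R$. Continue it as a constant to the left and with slope one to the right. Since $0\le\varphi''\le1/4$, we have $0\le\psi-\varphi\le h^2/32$ on $[-Rh,Rh]$. Since $\varphi(t)=t+\varphi(-t)$, outside this interval we have
\[
0\le\psi(t)-\varphi(t)=\varphi(-Rh)-\varphi(-|t|)\le e^{-Rh}\le\delta .
\]
The function $\psi$ is a constant plus a linear combination of $2R+1$ hinges. Replacing $\varphi$ by $\psi$ in~\eqref{eq:rbm} changes the unnormalized log probability by an amount in $[0,\varepsilon]$. The result is a constant plus $1+m(2R+1)$ signed units, one of which is $\alpha^Tx$. This proves~\eqref{eq:main2}.

Next, suppose that $q_r\in\M_m$ converges to a distribution with support $E$. Let $F_r$ be the right-hand side of~\eqref{eq:rbm} for $q_r$, with each $\varphi$ replaced by a hinge. By~\eqref{eq:soft}, $|F_r-\log q_r|\le m$. So $F_r$ stays bounded on $E$ and tends to $-\infty$ outside $E$. Along a subsequence, the $m$ indicators $T_j=I(\ell_j\ge0)$ do not depend on $r$. Put $T_0=1$. Then each $F_r$ lies in the fixed space $V$ spanned by the $(m+1)(n+1)$ threshold indicators $T_j$ and $x_iT_j$.

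Restriction to $E$ is a linear map on $V$, and it has a linear right inverse on its image. Hence there is a bounded sequence $F'_r\in V$ with $F'_r=F_r$ on $E$. For large $r$, the function $F_r-F'_r\in V$ vanishes on $E$ and is negative elsewhere, as required.

For the converse, let $E$ be the zero set of a linear combination $G$ of $s$ threshold indicators. We use the theorem of~\cite{HansenPodolskii2010} that each threshold indicator on $\{0,1\}^n$ is a sum of $n^{O(1)}$ indicators of the form $I(L=0)$. On the cube, $I(L=0)I(L'=0)=I(L+tL'=0)$ for all but finitely many $t$. Also $I(L=0)=I(L\ge0)+I(-L\ge0)-1$. Thus $G^2$ is a linear combination of $s^2n^{O(1)}$ threshold indicators. By~\eqref{eq:main1}, the distribution proportional to $\exp(-\lambda G^2)$ belongs to $\overline{\M}_m$, with $m=s^2n^{O(1)}$ independent of $\lambda$. As $\lambda\to\infty$, it converges to the uniform distribution on $E$.

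\section*{Appendix 3}

The proof of~\eqref{eq:lower} uses three published results.
\begin{itemize}
\item[(i)] There is a unary language $\mathcal{U}$ that can be recognized in nondeterministic time $2^k$, but not in nondeterministic time $2^{0.9k}$, where $k$ is the input length~\citep{Zak1983}.
\item[(ii)] For such a language, one can construct from $1^k$, in time $k^{O(1)}$, maps $Q_1,\dots,Q_t$ from $\{0,1\}^n$ to itself and a 3CNF formula $\Phi$ in $t$ variables, with $n\le k+O(\log k)$ and the following properties~\citep{BenSassonViola2014}. Each output bit of each $Q_j$ is an input bit, its negation or a constant. If $1^k\in\mathcal{U}$, some Boolean function $\pi$ on $\{0,1\}^n$ makes $\Phi[\pi\{Q_1(z)\},\dots,\pi\{Q_t(z)\}]$ true for every $z$. If $1^k\notin\mathcal{U}$ and $k$ is large, every $\pi$ makes it true for at most half of the $z$.
\item[(iii)] The sum over $\{0,1\}^n$ of a product of at most four threshold indicators, with integer coefficients of $n^{O(1)}$ digits, can be computed in time $2^{n/2}n^{O(1)}$~\citep{Williams2018}.
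\end{itemize}

By adding unused bits, we may take $n=n(k)=k+C\lceil\log_2k\rceil$ for a constant $C$. This is strictly increasing in $k$. Choose an integer $c_0$ such that $t$ and the number of clauses are at most $n^{c_0}$, and put $c=2c_0+2$. If $n=n(k)$ and $1^k\in\mathcal{U}$, let $f_n$ be the lexicographically first $\pi$ that satisfies $\Phi$ for every $z$. Otherwise let $f_n=0$. The values of $f_n$ can be found one at a time with an NP oracle, in total time $2^{O(n)}$.

Suppose that~\eqref{eq:lower} fails for all large $n$. We derive a contradiction when $\gamma$ is small. Apply~\eqref{eq:main2} with $\varepsilon=n^{-c}$, expand the signed units into threshold indicators, and divide by $\beta_n\ge1$. For large $n$, this gives a linear combination $G$ of $s\le2^{2\gamma n}$ threshold indicators with
\begin{equation}\label{eq:close}
\max_x|G(x)-f_n(x)|\le\eta,\qquad \eta=2n^{-c}.
\end{equation}
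By Appendix~2, each indicator has integer coefficients with $O(n\log n)$ digits. We may assume that the indicators are linearly independent. Then~\eqref{eq:close} defines a nonempty polytope in the $s$ outer coefficients. At a vertex, by Cramer's rule, these coefficients are rational with $(sn)^{O(1)}$ digits.

Consider the following nondeterministic algorithm on input $1^k$. It guesses a $G$ of this size and puts $G_j(z)=G\{Q_j(z)\}$. By the form of $Q_j$, each $G_j$ is again a linear combination of $s$ threshold indicators. To a positive literal in the $j$th variable it associates $1-G_j$, and to a negative literal it associates $G_j$. We may assume that every clause has three literals, and we write $Y_1,Y_2,Y_3$ for the associated functions. With expectations taken over uniform $z$, the algorithm accepts if
\begin{equation}\label{eq:tests}
\mathbb{E}\{G_j^2(1-G_j)^2\}\le4\eta^2,\qquad |\mathbb{E}(Y_1Y_2Y_3)|\le4\eta
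\end{equation}
for every $j$ and every clause. Each expectation expands into $O(s^4)$ sums of the kind in~(iii). The running time is therefore $2^{n/2}(sn)^{O(1)}$, which is below $2^{0.9k}$ for small $\gamma$ and large $k$.

If $1^k\in\mathcal{U}$, a $G$ satisfying~\eqref{eq:close} passes the tests. Indeed, $|G(1-G)|\le2\eta$ everywhere. For every $z$ and every clause, one of the $Y_i$ is at most $\eta$ in absolute value, and the other two are at most $2$.

Conversely, suppose that some $G$ passes, and define $\pi=I(G\ge1/2)$. The error $|G-\pi|$ equals $\min(|G|,|1-G|)$, so $|G-\pi|^4\le G^2(1-G)^2$. Let $\bar Y_i$ be obtained from $Y_i$ by replacing $G$ with $\pi$. The first test in~\eqref{eq:tests} gives
\[
\|Y_i-\bar Y_i\|_4\le\rho,\qquad \rho=(2\eta)^{1/2}=2n^{-c_0-1}\le1 .
\]
Since $0\le\bar Y_i\le1$, H\"older's inequality shows that $\mathbb{E}(Y_1Y_2Y_3)$ and $\mathbb{E}(\bar Y_1\bar Y_2\bar Y_3)$ differ by at most $(1+\rho)^3-1\le7\rho$. The latter expectation is the probability that $\pi$ violates the clause. By the second test, this probability is at most $4\eta+7\rho\le9\rho$. Summing over the clauses, $\pi$ fails to satisfy $\Phi$ with probability at most $18/n$, which is less than $1/2$ for large $n$. By~(ii), $1^k\in\mathcal{U}$.

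The algorithm thus recognizes $\mathcal{U}$ for all large $k$, and the remaining inputs can be handled by a finite table. This contradicts~(i) and proves~\eqref{eq:lower}.

\end{document}
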